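\documentclass[11pt,fleqn]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[boxed]{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tO}{\tilde{O}}

\title{A Simple Two-Round Scheme for Batch Sparse Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{batch sparse recovery}, each linear measurement sees a single column
of an unknown matrix $A\in\R^{n\times m}$, and the task is to find a matrix $A'$ with
\[
  \norm{A-A'}_1\le(1+\eps)\min_{\text{$(km)$-sparse } A^*}\norm{A-A^*}_1 .
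\]
Andoni, Kamma, Krauthgamer and Price proved that
$\tO(\eps^{-3/2}km\log n)$ measurements, taken in $O(\log m)$ adaptive rounds,
suffice with high probability.

We give a short proof of their theorem whose only external ingredients are
the inequalities of Markov and Hoeffding.
The proof yields a stronger statement: the scheme takes
$\tO(\eps^{-1}km\log n)$ measurements in just \emph{two} rounds,
and its output is $(km)$-sparse.
In particular, the $\Omega(\log m)$ lower bound on the number of rounds
that these authors suspected does not hold.
\end{abstract}

\section{Introduction}

A vector $x\in\R^n$ is \emph{$k$-sparse} if at most $k$ of its entries are non-zero.
The theory of \emph{sparse recovery} \cite{CRT06,D06} shows that a vector that is
nearly $k$-sparse can be approximated from far fewer than $n$ linear measurements
$x\mapsto\sum_i a_ix_i$.
One of the most elementary schemes is \emph{Count-Median} \cite{CM05}.
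It hashes the coordinates into $w$ buckets, measures the sum of each bucket,
and estimates $x_i$ by the sum of the bucket containing $i$,
taking a median over $O(\log n)$ repetitions.
If the \emph{width} $w$ is a large enough multiple of $k/\eps$, then with high
probability the $k$ largest estimates approximate $x$ in $\ell_1$ within a factor
$1+\eps$ of the best $k$-sparse vector; see the survey \cite{GI10}.

\paragraph{Sparsity on Average.}
Andoni, Kamma, Krauthgamer and Price \cite{AKKP18} studied $m$ signals
$A_1,\ldots,A_m\in\R^n$ that must be measured separately, for instance because
they reside on different servers, and that are nearly $k$-sparse only on average.
Some signals may then need many more measurements than others,
and the algorithm is not told which.
We regard the signals as the columns of a matrix $A\in\R^{n\times m}$.
Norms and sparsity of matrices are entrywise, so
$\norm{A}_1=\sum_{i,j}|A_{ij}|$ and $\norm{A}_\infty=\max_{i,j}|A_{ij}|$.

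\begin{definition}[\cite{AKKP18}]\label{def:batch}
A scheme for \emph{batch recovery} is given $k\in[n]$ and $\eps\in(0,1]$,
and accesses $A\in\R^{n\times m}$ through linear measurements of individual columns.
It should output a matrix $A'$ with $\norm{A-A'}_1\le(1+\eps)\omega$, where
\[
  \omega:=\min_{\text{$(km)$-sparse } A^*}\norm{A-A^*}_1 .
\]
The measurements are grouped into \emph{rounds},
and each round may depend on the outcomes of the earlier ones.
\end{definition}

\subsection{Main Result}

The main theorem of \cite[Theorem~1.2]{AKKP18} is that batch recovery can be solved
with high probability using $\tO(\eps^{-3/2}km\log n)$ measurements in $O(\log m)$ rounds.
Their explicit count is $O(\eps^{-3/2}km\log^3(1/\eps)\log n\log(m/\eps))$.
We prove the following strengthening. Throughout, $n\ge2$.

\begin{theorem}\label{th:main}
There is a randomized two-round scheme for batch recovery with the following guarantee.
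For all $A,k,\eps$ and $\delta\in(0,1)$, it takes
\[
  O\Big(m\cdot\big(k/\eps+\log\min\{m,n\}\big)\cdot\log(mn/\delta)\Big)
\]
measurements and returns a $(km)$-sparse matrix $A'$ that satisfies
$\norm{A-A'}_1\le(1+\eps)\omega$ with probability at least $1-\delta$.
\end{theorem}

For $\delta=(mn)^{-c}$, with any constant $c>0$, the number of measurements is
\[
  O\big(\eps^{-1}km\log(mn)+m\log m\log n\big)\;\le\; O\big(\eps^{-1}km\log n\log(2m)\big).
\]
Theorem~\ref{th:main} therefore implies the theorem of \cite{AKKP18},
with no restriction on the relative sizes of the parameters.

\paragraph{What Makes the Proof Simpler.}
The proof in \cite{AKKP18}, which is the only earlier one we know of, combines two algorithms.
The first reaches a constant approximation by repeatedly halving a set of unfinished columns,
and is analyzed by charging its errors to the order statistics of the optimal column errors.
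The second improves the factor to $1+\eps$ by grouping columns according to their residual norms.
Both call the sparse recovery scheme of Price and Woodruff \cite{PW11}
and the norm estimator of Indyk \cite{I06}.

We instead aim for a common $\ell_\infty$ error in all columns, and run Count-Median once on each.
The error of Count-Median at width $w$ is governed by the sum of one random bucket,
and this sum costs \emph{one} measurement, however large $w$ is.
We can therefore try out all widths on all columns before paying for any of them.
No iteration, residuals, norm estimation or black-box recovery scheme is needed.

\paragraph{The Number of Rounds.}
It was suspected in \cite[Section~6]{AKKP18} that schemes with $\tO(km)$ measurements
need $\Omega(\log m)$ rounds. Theorem~\ref{th:main} shows that two are enough.
One round is not enough in general: by \cite[Section~5]{AKKP18}, a non-adaptive scheme needs
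$\Omega(mn)$ measurements whenever $km\ge m+n-1$, which is the sparsity of the hard instance there.

\subsection{Related Work}

\paragraph{Hashing-Based Recovery.}
Our second round is the Count-Median sketch of Cormode and Muthukrishnan \cite{CM05},
a relative of Count-Sketch \cite{CCF02}.
The collision bound \eqref{eq:markov} and the passage from $\ell_\infty$ error
to $\ell_1$ error in Claim~\ref{c:truncate} are standard in this area \cite{CM06,GI10},
and we reprove both.
Ting \cite{T18} observed that the counters of a Count-Min sketch are samples from its error
distribution, and used this to obtain confidence intervals and to tune the width and depth.
Our first round rests on the same observation, but samples the counters without building the sketch.

\paragraph{Recovery with Unknown Sparsity.}
Estimating the sparsity before choosing the number of measurements is a known strategy;
see, e.g., \cite{L13}.
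For the noise-free case $\omega=0$, a two-round batch scheme of this kind,
which first estimates the support size of each column, is described in \cite[Section~6]{AKKP18}.
Closest to our first round is the work of Nakos and Song \cite[Lemma~1.5]{NS19}.
They estimate the norm of the tail of a single vector using subsampling and stable distributions,
and suggest doing so at all dyadic rates to select the sparsity for a second stage.
(Subsampling at dyadic rates goes back at least to \cite{FM85}.)
The harder half of their lemma bounds the estimate from below by a tail norm.
We need no such bound, because the quantity we sample is essentially the error of the second round itself.
Our contribution is to use these samples to divide one budget among the columns,
and to show that this alone solves batch recovery.

\section{Preliminaries}

We use Hoeffding's inequality in the following form.

\begin{theorem}[\cite{H63}]\label{th:hoeffding}
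Consider $r$ independent events, each of probability $p$,
and let $f$ be the fraction of them that occur.
Then $\Pr[\,|f-p|\ge0.1\,]\le2e^{-r/50}$.
\end{theorem}

For a matrix $B$ and a set $T$ of positions, $B_T$ denotes $B$ with all entries outside $T$ set to zero.
Let $H$ be the positions of the $km$ largest entries of $A$ in absolute value,
so that $\omega=\norm{A}_1-\norm{A_H}_1$. Ties are always broken arbitrarily. Set
\[
  \tau:=\frac{\eps\omega}{3km}.
\]
This number appears only in the analysis.
The next claim shows that it is enough to estimate every entry of $A$ to within $\tau$.

\begin{claim}\label{c:truncate}
Suppose $\norm{A-B}_\infty\le\tau$, and let $T$ be the positions of the $km$ largest entries of $B$
in absolute value. Then $\norm{A-B_T}_1\le(1+\eps)\omega$.
\end{claim}
\begin{proof}
We have
$\norm{A_T}_1\ge\norm{B_T}_1-km\tau\ge\norm{B_H}_1-km\tau\ge\norm{A_H}_1-2km\tau$. Hence
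\[
  \norm{A-B_T}_1=\norm{(A-B)_T}_1+\norm{A}_1-\norm{A_T}_1\le\omega+3km\tau=(1+\eps)\omega. \qedhere
\]
\end{proof}

\section{Two-Round Batch Reconstruction}

We now describe the scheme and prove Theorem~\ref{th:main}.

\subsection{Description of the Algorithm}

Let $r$ be the smallest odd integer with $r\ge50\ln(4mn/\delta)$,
so that the bound in Theorem~\ref{th:hoeffding} is at most $\delta/(2mn)$.
Define a base width and a set of candidate widths by
\[
  b:=\ceil{40k/\eps},\qquad
  W:=\big\{\,2^\ell b \;:\; \ell=0,1,\ldots,\ceil{\log_2\min\{m,n\}}\,\big\}.
\]
An \emph{allocation} is a tuple $(w_1,\ldots,w_m)\in W^m$ with $\sum_j w_j\le3bm$.
For $w\in W$, let $S_w\subseteq[n]$ be a random set that contains each index
independently with probability $1/w$, and put
\[
  Z_j(w):=\sum_{i\in S_w}A_{ij}.
\]
Drawing a sample of $Z_j(w)$ takes one measurement of $A_j$.

Algorithm~\ref{alg:main} uses such samples to assign a noise level $\nu_j(w)$ to every column and width.
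It then picks the allocation whose worst noise level is smallest, and runs Count-Median with these widths.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\item[] \textbf{Round 1.}
\FORALL{$j\in[m]$ and $w\in W$}
  \STATE draw $r$ independent samples of $|Z_j(w)|$, and let $\nu_j(w)$ be the $\ceil{r/5}$-th largest.
\ENDFOR
\STATE let $(w_1,\ldots,w_m)$ be an allocation that minimizes $\max_j\nu_j(w_j)$. \label{l:allocate}
\item[] \textbf{Round 2.}
\FORALL{$j\in[m]$}
  \STATE draw $r$ independent uniformly random functions $h\colon[n]\to[w_j]$.
  \STATE for each function $h$ and each $u\in[w_j]$, measure $y_h(u):=\sum_{i:\,h(i)=u}A_{ij}$.
  \STATE for each $i\in[n]$, let $B_{ij}$ be the median of the $r$ estimates $y_h(h(i))$.
\ENDFOR
\RETURN $A':=B_T$, where $T$ holds the $km$ largest entries of $B$ in absolute value.
\end{algorithmic}
\caption{Batch Reconstruction in Two Rounds}
\label{alg:main}
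\end{algorithm}

Line~\ref{l:allocate} is well defined because $(b,\ldots,b)$ is an allocation.
To carry it out efficiently, try the $m|W|$ values $\nu_j(w)$ as thresholds in increasing order.
For each threshold, give every column its smallest width whose noise level is at most the threshold,
and stop once this produces an allocation.

\subsection{Bounding the Error and the Number of Measurements}

Write $p_j(w):=\Pr[\,|Z_j(w)|>\tau\,]$.
We show that some allocation makes all these probabilities small,
that the first round finds one that is nearly as good,
and that the second round then succeeds.

\begin{lemma}\label{l:exists}
There is an allocation $(w_1^*,\ldots,w_m^*)$ with $p_j(w_j^*)\le0.1$ for every $j\in[m]$.
\end{lemma}
\begin{proof}
Let $\phi(a):=\min\{1,|a|/\tau\}$, which for $\tau=0$ we read as the indicator of $a\ne0$,
and let $d_j:=\sum_{i}\phi(A_{ij})$.
The entries in $H$ contribute at most $km$ to $\sum_j d_j$.
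The others contribute at most $\omega/\tau=3km/\eps$, or nothing if $\omega=0$. Thus
\[
  \sum_{j\in[m]}d_j\le\frac{4km}{\eps}\le\frac{bm}{10}.
\]
If $|Z_j(w)|>\tau$ then $\sum_{i\in S_w}|A_{ij}|>\tau$, and hence $\sum_{i\in S_w}\phi(A_{ij})\ge1$.
The last sum has expectation $d_j/w$, so Markov's inequality gives
\begin{equation}\label{eq:markov}
  p_j(w)\le d_j/w .
\end{equation}
Let $w_j^*$ be the smallest element of $W$ that is at least $10d_j$.
It exists because $10d_j\le\min\{bm,10n\}\le\max W$.
Then $p_j(w_j^*)\le0.1$.
Moreover, either $w_j^*=b$ or $w_j^*<20d_j$, and so $\sum_j w_j^*\le bm+20\sum_j d_j\le3bm$.
\end{proof}

\begin{lemma}\label{l:roundOne}
With probability at least $1-\delta/2$, the allocation chosen in line~\ref{l:allocate}
satisfies $p_j(w_j)\le0.3$ for every $j\in[m]$.
\end{lemma}
\begin{proof}
Let $f_j(w)$ be the fraction of the $r$ samples of $|Z_j(w)|$ that exceed $\tau$.
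Then $\nu_j(w)\le\tau$ if and only if $f_j(w)<0.2$.
There are $m|W|\le mn$ pairs $(j,w)$, so by Theorem~\ref{th:hoeffding} and a union bound,
with probability at least $1-\delta/2$ all of them satisfy $|f_j(w)-p_j(w)|<0.1$.
In that case, for all $j$ and $w$,
\[
  p_j(w)\le0.1\quad\Longrightarrow\quad\nu_j(w)\le\tau\quad\Longrightarrow\quad p_j(w)\le0.3 .
\]
By line~\ref{l:allocate}, Lemma~\ref{l:exists} and the first implication,
$\max_j\nu_j(w_j)\le\max_j\nu_j(w_j^*)\le\tau$.
The second implication completes the proof.
\end{proof}

\begin{lemma}\label{l:roundTwo}
Fix an outcome of the first round in which $p_j(w_j)\le0.3$ for every $j\in[m]$.
Then $\norm{A-B}_\infty\le\tau$ with probability at least $1-\delta/2$.
\end{lemma}
\begin{proof}
Fix an entry $(i,j)$. The error $y_h(h(i))-A_{ij}$ of one estimate is the sum of the entries of $A_j$
over the set $\{i'\ne i: h(i')=h(i)\}$.
This set is distributed as $S_{w_j}\setminus\{i\}$,
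which differs from $S_{w_j}$ with probability $1/w_j\le1/40$.
The error therefore exceeds $\tau$ in absolute value with probability at most $p_j(w_j)+1/40\le0.4$.
By Theorem~\ref{th:hoeffding}, except with probability $\delta/(2mn)$,
more than half of the $r$ estimates lie within $\tau$ of $A_{ij}$, and then so does their median $B_{ij}$.
Now take a union bound over the $mn$ entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Algorithm~\ref{alg:main} takes $rm|W|$ measurements in the first round and at most $3rbm$ in the second,
which is within the stated bound. Its output is $(km)$-sparse.
By Lemmas~\ref{l:roundOne} and~\ref{l:roundTwo}, with probability at least $1-\delta$ we have
$\norm{A-B}_\infty\le\tau$, and Claim~\ref{c:truncate} then gives $\norm{A-A'}_1\le(1+\eps)\omega$.
\end{proof}

\paragraph{The $\ell_2$ Norm.}
It is remarked in \cite{AKKP18} that the results there carry over to $\ell_2$.
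So does Theorem~\ref{th:main}, with $k/\eps^2$ in place of $k/\eps$. Take
\[
  \omega:=\norm{A-A_H}_2,\qquad \tau:=\frac{\eps\omega}{3\sqrt{km}},\qquad
  b:=\ceil{100k/\eps^2},\qquad \phi(a):=\min\{1,a^2/\tau^2\}.
\]
As in Count-Sketch \cite{CCF02}, give the coordinates fresh random signs for each sample and
each hash function, and multiply each estimate of $A_{ij}$ by the sign given to $i$.
Then $\sum_j d_j\le km+9km/\eps^2\le bm/10$.
Conditioned on $S_w$, the event $|Z_j(w)|>\tau$ has probability at most $\sum_{i\in S_w}\phi(A_{ij})$.
This is trivial if $\tau=0$ or some term equals $1$, and is Chebyshev's inequality otherwise.
Hence \eqref{eq:markov} still holds, and the three lemmas follow as before.
In place of Claim~\ref{c:truncate}, match $H\setminus T$ with $T\setminus H$ arbitrarily.
The absolute value of $A$ at a position of $H\setminus T$ exceeds that at its partner by at most $2\tau$,
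so $\norm{A-A_T}_2\le\omega+2\tau\sqrt{km}$.
Therefore $\norm{A-B_T}_2\le\omega+3\tau\sqrt{km}=(1+\eps)\omega$.

\section{Future Directions}

Two questions about the number of measurements are left open here.
The first concerns the dependence on $\eps$.
For a single signal, $\tO(\eps^{-1/2}k\log n)$ measurements give the $\ell_1$ guarantee
if the output need not be $k$-sparse \cite{PW11}.
Can a two-round batch scheme likewise use only $\tO(\eps^{-1/2}km\log n)$ measurements?

The second concerns the first round, whose $O(m\log m\log n)$ measurements dominate our bound
when $k/\eps$ is constant. We do not know whether two rounds and $O(m\log(mn))$ measurements
suffice in that case.

\end{document}
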